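# Subvarieties of abeloid varieties and applications to the Mordell–Lang and Zilber–Pink conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** An abeloid variety is the non-archimedean counterpart of a compact complex torus, and in general it is not algebraic. We prove that a closed analytic subvariety of an abeloid variety becomes algebraic, together with the group it generates, once its stabilizer is divided out. This is the non-archimedean form of Ueno's structure theorem, and it holds in every characteristic. We deduce the Manin–Mumford and Mordell–Lang conjectures for abeloid varieties, and we reduce the Zilber–Pink conjecture for an abeloid variety to its maximal algebraic quotient. Finally, we show that the Manin–Mumford statement fails for affinoid subvarieties of a totally degenerate abelian variety over $\mathbb Q_p$.

## Introduction

### 0.1. Background and main results

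Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. An *abeloid variety* over $K$ is a connected, smooth and proper rigid analytic group. Abelian varieties give examples. So do the quotients of $(\mathbb G_m^g)^{\mathrm{an}}$ by lattices and the generic fibers of formal abelian schemes, and most of these are not algebraic. The structure theory is due to Bosch and Lütkebohmert [BL, Lüt]; see [Mac, NSZ] for recent work.

This paper concerns the closed analytic subvarieties of an abeloid variety and their intersections with subgroups. For abelian varieties the basic result is the following.

**Theorem A** (Mordell–Lang conjecture; [Ray, Hin, Fal, McQ] for (1), [Hru, Theorem 1.1] for (2)). *Let $B$ be an abelian variety over $K$, let $Y\subset B$ be an irreducible closed subvariety, and let $\Gamma\subset B(K)$ be a subgroup such that $Y\cap\Gamma$ is Zariski dense in $Y$.*

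1. *If $\operatorname{char}K=0$ and $\dim_{\mathbb Q}\Gamma\otimes\mathbb Q<\infty$, then $Y$ is a translate of an abelian subvariety.*
2. *If $\operatorname{char}K=p>0$ and $\Gamma\otimes\mathbb Z_{(p)}$ is a finitely generated $\mathbb Z_{(p)}$-module, then $Y$ is a translate of $h^{-1}(Y_{0,K})$. Here $h$ is a surjective homomorphism from an algebraic subgroup of $B$ to $B_{0,K}$, and $Y_0$ is a subvariety of an abelian variety $B_0$, both defined over $\overline{\mathbb F}_p$.*

Over $\mathbb C$, statement (1) extends to all compact complex tori (see [Pil]). The geometric reason is a theorem of Ueno.

**Theorem B** ([Uen, Theorem 10.9]). *An irreducible closed analytic subset of a compact complex torus which has finite stabilizer lies in a translate of an abelian subvariety.*

It is natural to ask whether Theorems A and B hold for abeloid varieties, and we have not found an answer in the literature. The closest results we know are Abramovich's study of subvarieties of semiabelian varieties in arbitrary characteristic [Abr] and the analytic Manin–Mumford theorems for tori and formal groups discussed by Serban [Ser].

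Let $A$ be an abeloid variety and let $X\subset A$ be a *subvariety*, that is, an irreducible closed analytic subset. Write $G_X$ for its stabilizer and $G_X^\circ$ for the identity component of $G_X$. Write $\langle X\rangle$ for the smallest abeloid subvariety which has a translate containing $X$. Our first result is the following.

**Theorem C** (Theorem 3.3). *There exist an abelian variety $B$ over $K$ and a surjective homomorphism $q:\langle X\rangle\to B^{\mathrm{an}}$ whose kernel has identity component $G_X^\circ$. For $x_0\in X$, the image $Y=q(X-x_0)$ is an algebraic subvariety with finite stabilizer, and $X-x_0$ is an irreducible component of $q^{-1}(Y)$.*

There is no restriction on the characteristic of $K$, on the reduction of $A$, or on the singularities of $X$. Theorem C yields the Mordell–Lang conjecture for abeloid varieties.

**Theorem D** (§4.1). *Let $\Gamma\subset A(K)$ be a subgroup such that $X\cap\Gamma$ is dense in $X$ for the analytic Zariski topology.*

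1. *If $\operatorname{char}K=0$ and $\dim_{\mathbb Q}\Gamma\otimes\mathbb Q<\infty$, then $X$ is a translate of an abeloid subvariety.*
2. *If $\operatorname{char}K=p>0$ and $\Gamma\otimes\mathbb Z_{(p)}$ is finitely generated over $\mathbb Z_{(p)}$, then $X$ is a translate of an irreducible component of $h^{-1}(Y_{0,K}^{\mathrm{an}})$. Here $h:\langle X\rangle\to B_{0,K}^{\mathrm{an}}$ is a surjective homomorphism, and $Y_0$ is a subvariety of an abelian variety $B_0$, both defined over $\overline{\mathbb F}_p$.*

When $\Gamma$ is the torsion subgroup, (1) is the Manin–Mumford conjecture for $A$.

The Zilber–Pink conjecture needs a further argument. It involves all closed subgroups of $A$, and Poincaré's reducibility theorem fails for abeloid varieties. Let $A^{\mathrm{alg}}$ be the maximal algebraic quotient of $A$ (Lemma 2.2).

**Theorem E** (§4.2). *Suppose $\operatorname{char}K=0$. If every subvariety of $A^{\mathrm{alg}}$ and of $H^{\mathrm{alg}}$, for each abeloid subvariety $H\subset A$, has finitely many maximal atypical subvarieties, then so does every subvariety of $A$.*

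The hypothesis is the Zilber–Pink conjecture for abelian varieties. It is proved over $\overline{\mathbb Q}$ in the recent preprint [OAI], and Barroero and Dill [BD] showed that the case of $\overline{\mathbb Q}$ implies the case of any field of characteristic zero. With these two results, Theorem E gives the conjecture for all abeloid varieties in characteristic zero. Theorems D and E take all their Diophantine input from the abelian case; what we prove is the passage to non-algebraic groups.

It is essential that $X$ be closed in $A$. Proposition 5.1 gives an affinoid subvariety of an abelian fourfold which has dense torsion points and is not even locally a coset.

### 0.2. Idea of the proof

Suppose that $G_X$ is finite. The difference morphism $X\times X\to A$ contracts the diagonal to the origin. It therefore sends each infinitesimal neighborhood of the diagonal to a finite subspace of $A$, and this defines maps from the smooth locus of $X$ to Grassmannians. These are the higher Gauss maps. Since $G_X$ is finite, one of them has a fiber with an isolated point. The use of jets to prove algebraicity goes back to Campana [Cam] and Fujiki [Fuj] in complex geometry, and higher Gauss maps appear in positive characteristic in [Abr].

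Pulling back lines, we obtain many proper curves through a fixed point of $X$. A proper rigid curve is projective, and we show that it generates an algebraic subgroup of $A$. Hence all these curves lie in one coset of the maximal abelian subvariety of $A$, and a dimension count puts $X$ in that coset. No resolution of singularities or separability hypothesis is needed.

### 0.3. Organization

Section 1 collects facts on proper rigid spaces and constructs quotients. Section 2 treats algebraic abeloid subvarieties and curves. Theorem C is proved in §3, and Theorems D and E in §4. The affinoid counterexample is in §5.

## 1. Preliminary

### 1.1. Convention and terminology

A *space* is a separated rigid analytic space over $K$, and its points are its $K$-points. The words *closed* and *dense* refer to the analytic Zariski topology, which is noetherian on affinoid spaces and on proper spaces. Closed subsets, including kernels, carry the reduced structure unless we say otherwise. We use the following standard facts.

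**(F1)** A morphism of proper spaces sends closed subsets to closed subsets. It is finite if its fibers are finite ([Kie], [BGR, §9.6.3]).

**(F2)** An irreducible space is equidimensional, and its proper closed subsets have smaller dimension. Products of irreducible spaces are irreducible. A reduced space is smooth outside a nowhere dense closed subset, and it has a finite normalization ([Con]).

**(F3)** Let $f:V\to W$ be a surjective morphism of irreducible proper spaces. Then $\dim W\le\dim V$, and $\dim_v f^{-1}(f(v))\ge\dim V-\dim W$ for every $v\in V$. Equality holds outside a proper closed subset of $V$ (cf. [Duc]).

**(F4)** Coherent sheaves on projective varieties, closed subspaces of them, and morphisms between them are algebraic ([Köp], [FvdP, §4.10]). In particular, a space finite over a projective variety is projective.

**(F5)** A proper space of dimension one is projective ([FM]).

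By (F4), we may identify a projective variety with its analytification.

### 1.2. Abeloid varieties

Abeloid varieties are commutative ([Lüt, §7.1]), and we write them additively. A closed subgroup $H$ of an abeloid variety $A$ is smooth, by (F2) and homogeneity. Its identity component $H^\circ$ is therefore an abeloid subvariety of finite index in $H$. By (F1) and (F3), the image of a homomorphism $\phi$ is an abeloid subvariety of dimension $\dim A-\dim\ker\phi$.

For a subvariety $X\subset A$, put
$$G_X=\{a\in A\mid a+X\subset X\}=\bigcap_{x\in X}(X-x).$$
The inclusion $a+X\subset X$ forces equality by (F2). Thus $G_X$ is a closed subgroup.

**Lemma 1.1.** *Let $X$ be a subvariety containing $0$. For large $n$, the sum $X_n=X+\dots+X$ of $n$ copies of $X$ is an abeloid subvariety.*

*Proof.* The $X_n$ form an increasing chain of subvarieties, which becomes stationary for dimension reasons. For large $n$ we then have $X_n+X_n=X_n$, so $X_n\subset G_{X_n}$. The opposite inclusion holds because $0\in X_n$. ∎

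For an arbitrary subvariety $X$ and $x_0\in X$, the lemma applied to $X-x_0$ produces $\langle X\rangle$. Note that $G_X\subset X-x_0\subset\langle X\rangle$.

### 1.3. Quotients

We need one result from the structure theory ([BL, §6], [Lüt, §§6.3 and 7.6]). There is a contravariant functor $A\mapsto A^\vee$ on abeloid varieties with $\dim A^\vee=\dim A$, together with a natural isomorphism $A\cong A^{\vee\vee}$.

**Lemma 1.2.** *For every abeloid subvariety $H\subset A$, there is a surjective homomorphism $\pi:A\to Q$ of abeloid varieties with $(\ker\pi)^\circ=H$.*

*Proof.* Let $i:H\to A$ be the inclusion. Put $N=(\ker i^\vee)^\circ$ and let $j:N\to A^\vee$ be the inclusion. Then $\dim N\ge\dim A-\dim H$. Set $Q=N^\vee$ and $\pi=j^\vee$. Since $i^\vee\circ j=0$, we have $\pi\circ i=0$.

Let $Q'$ be the image of $\pi$. The injective map $j=\pi^\vee$ factors through $(Q')^\vee$, so $\dim N\le\dim Q'$. Hence $Q'=Q$. It follows that
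$$\dim\ker\pi=\dim A-\dim N\le\dim H,$$
and so $(\ker\pi)^\circ=H$. ∎

We call any such $\pi$ a *quotient of $A$ by $H$*.

## 2. Algebraic abeloid subvarieties

### 2.1. Maximal abelian subvariety and maximal algebraic quotient

We call an abeloid variety *algebraic* if it is an abelian variety. By (F4), it suffices that the underlying space be projective. Abeloid subvarieties of an abelian variety are algebraic, again by (F4).

**Lemma 2.1.** *Let $\phi:A\to A'$ be a surjective homomorphism of abeloid varieties.*

1. *If $A'$ is algebraic and $\ker\phi$ is finite, then $A$ is algebraic.*
2. *If $A$ is algebraic, then $A'$ is algebraic.*

*Proof.* Assertion (1) follows from (F1) and (F4).

For (2), replace $A$ by a complement, up to isogeny, of the abelian subvariety $(\ker\phi)^\circ$. Then $\phi$ is a finite morphism between smooth spaces of the same dimension $m$, and we may assume $m>0$. Such a morphism is flat. Hence the norm $\mathrm N$ of line bundles and of their sections is defined.

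Let $L$ be very ample on $A$. We choose non-zero sections $s_0,\dots,s_m$ of $L$, with divisors $D_i$, such that
$$Z_i=\phi(D_0)\cap\dots\cap\phi(D_i)$$
has dimension at most $m-1-i$. The section $s_0$ is arbitrary. Given $Z_i$, pick a finite set $\Sigma\subset A'$ meeting each of its components, and take $D_{i+1}$ disjoint from the finite set $\phi^{-1}(\Sigma)$. In the end $Z_m$ is empty.

The section $\mathrm N(s_i)$ vanishes exactly on $\phi(D_i)$. These sections therefore define a morphism $\psi:A'\to\mathbb P^m$ with $\psi^*\mathcal O(1)=\mathrm N(L)$. By the Cayley–Hamilton theorem, $s_0$ divides $\phi^*\mathrm N(s_0)$. Thus $\phi^*\mathrm N(L)\cong L(E)$ for an effective divisor $E$. Effective divisors on an abelian variety are nef, so $L(E)$ is ample and $\psi\circ\phi$ is finite. Consequently $\psi$ has finite fibers, and $A'$ is projective by (F1) and (F4). ∎

**Lemma 2.2.** *Let $A$ be an abeloid variety.*

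1. *There is an algebraic abeloid subvariety $A_{\mathrm{alg}}\subset A$ containing all the others.*
2. *There is a surjective homomorphism $\rho:A\to A^{\mathrm{alg}}$ to an abelian variety such that every homomorphism from $A$ to an abelian variety vanishes on $(\ker\rho)^\circ$.*

*Proof.* (1) The sum of two algebraic abeloid subvarieties is an image of their product, so it is algebraic by Lemma 2.1. It suffices to take one of maximal dimension.

(2) Among the homomorphisms from $A$ to abelian varieties, choose $\rho$ with kernel of minimal dimension, and replace its target by its image. For any other such homomorphism $\rho'$, the kernel of $(\rho,\rho')$ has the same dimension as $\ker\rho$. It therefore contains $(\ker\rho)^\circ$. ∎

### 2.2. Curves

**Lemma 2.3.** *Every morphism $\mathbb P^1\to A$ is constant.*

*Proof.* Suppose that the image is a curve. Its normalization $C$ is a smooth projective curve dominated by $\mathbb P^1$, so $C\cong\mathbb P^1$ by Lüroth's theorem. The map $C\to A$ is an immersion at a general point, and $\Omega^1_A$ is generated by invariant forms. Some invariant form thus pulls back to a non-zero regular form on $\mathbb P^1$, which is impossible. ∎

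**Proposition 2.4.** *If $C\subset A$ is a subvariety of dimension one, then $\langle C\rangle\subset A_{\mathrm{alg}}$.*

*Proof.* We may assume $0\in C$. Let $f:\widetilde C\to A$ be the normalization of $C$, and choose $c_0$ with $f(c_0)=0$. Let $J$ be the Jacobian of the smooth projective curve $\widetilde C$. Consider the abeloid subvariety $Z\subset J\times A$ generated by the image of
$$c\longmapsto([c-c_0],\,f(c)).$$
Its image in $A$ is $\langle C\rangle$. By Lemma 2.1, it is enough to prove that the projection $Z\to J$ is injective.

By Lemma 1.1, $Z$ is the image of $\widetilde C^{\,n}$ for large $n$. So we must show that $\sum f(c_i)=\sum f(c_i')$ whenever the divisors $\sum c_i$ and $\sum c_i'$ of degree $n$ are linearly equivalent. We may assume that the divisors are distinct. They then span a pencil $P\cong\mathbb P^1$ in $\operatorname{Sym}^n\widetilde C$.

Take an irreducible curve in $\widetilde C^{\,n}$ mapping onto $P$. Let $R\subset P\times A$ be its image under
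$$(e_1,\dots,e_n)\longmapsto\Bigl(\sum e_i,\ \sum f(e_i)\Bigr).$$
The second coordinate is symmetric in the $e_i$, so $R\to P$ is bijective. The normalization of $R$ is therefore purely inseparable over $P$, and hence has genus zero. By Lemma 2.3, the projection $R\to A$ is constant. This is the required equality. ∎

## 3. The difference morphism along the diagonal

### 3.1. Higher Gauss maps

Let $X\subset A$ be a subvariety of dimension $d\ge1$, with smooth locus $U$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{A,0}$. Put $R_n=\mathcal O_{A,0}/\mathfrak m^{n+1}$, and let $A_n\subset A$ be the non-reduced finite subspace with ring $R_n$. Consider
$$\alpha:X\times X\to A,\qquad(x,x')\mapsto x'-x.$$

The ideal of the diagonal is generated by $\alpha^*\mathfrak m$. The inverse image of $A_n$, as a subspace, is therefore the $n$-th infinitesimal neighborhood $\Delta_n$ of the diagonal. The closed immersion $(\mathrm{pr}_1,\alpha):X\times X\to X\times A$ restricts to a closed immersion $\Delta_n\to X\times A_n$. This gives a surjection of coherent sheaves
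$$\mathcal O_X\otimes_KR_n\longrightarrow\mathcal P_n:=\mathrm{pr}_{1*}\mathcal O_{\Delta_n}.\tag{3.1}$$
Its fiber at $x$ is the quotient map $R_n\to\mathcal O_{X-x,\,0}/\mathfrak m^{n+1}$.

The sheaf $\mathcal P_n$ is the sheaf of principal parts of order $n$. On $U$ it is locally free of rank $r_n=\binom{n+d}{d}$. Hence (3.1) defines a morphism
$$\gamma_n:U\to\mathrm{Gr}_n$$
to the Grassmannian of $r_n$-dimensional quotients of $R_n$.

**Lemma 3.1.** *Suppose that $G_X$ is finite, and let $x_0\in U$. For large $n$, the point $x_0$ is isolated in its fiber under $\gamma_n$.*

*Proof.* Choose an affinoid neighborhood $V\subset U$ of $x_0$, and put
$$F_n=\{x\in V\mid\gamma_n(x)=\gamma_n(x_0)\}.$$
A point $x\in V$ lies in $F_n$ exactly when the ideals of $X-x$ and $X-x_0$ in $\mathcal O_{A,0}$ agree modulo $\mathfrak m^{n+1}$. So the $F_n$ form a decreasing chain of closed subsets of $V$, and this chain is eventually stationary.

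If $x$ lies in every $F_n$, the two ideals are equal by Krull's intersection theorem. Then $(X-x)\cap(X-x_0)$ has dimension $d$, so $X-x=X-x_0$ by (F2). Hence $x\in x_0+G_X$, and $F_n$ is finite for large $n$. ∎

### 3.2. Algebraicity

**Proposition 3.2.** *If $G_X$ is finite, then $\langle X\rangle\subset A_{\mathrm{alg}}$.*

*Proof.* There is nothing to prove if $X$ is a point. Otherwise fix $x_0\in U$ and $n$ as in Lemma 3.1.

*Step 1. A proper model of the graph of $\gamma_n$.* Let $\mathcal K$ be the kernel of (3.1), and let $\mathcal Q$ be the universal quotient bundle on $\mathrm{Gr}_n$. The vanishing locus of
$$\mathrm{pr}_1^*\mathcal K\to\mathrm{pr}_2^*\mathcal Q$$
is a closed subset of $X\times\mathrm{Gr}_n$. Over $U$ it is the graph of $\gamma_n$. Let $X'$ be its irreducible component through $\xi=(x_0,\gamma_n(x_0))$. Then $X'$ is proper of dimension $d$.

The point $\xi$ is isolated in its fiber under each of the two projections. By (F3), both images of $X'$ have dimension $d$. Thus $\mathrm{pr}_1(X')=X$, and $\mathrm{pr}_2(X')$ is a projective variety of dimension $d$ by (F4). Compose $\mathrm{pr}_2$ with a finite morphism from this variety onto $\mathbb P^d$. We obtain a morphism
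$$\pi:X'\to\mathbb P^d$$
such that $\xi$ is isolated in its fiber.

*Step 2. Curves through $\xi$.* Let $\ell$ be a line through $\pi(\xi)$. Near $\xi$, the set $\pi^{-1}(\ell)$ is defined by $d-1$ functions, and one more function cuts out the isolated point $\xi$. By Krull's principal ideal theorem, an irreducible component $C$ of $\pi^{-1}(\ell)$ through $\xi$ has dimension one.

The curve $C$ is not contracted by $\pi$, so $\pi(C)=\ell$ by (F1). The image $\mathrm{pr}_1(C)$ is a subvariety of dimension at most one containing $x_0$. By Proposition 2.4, it lies in $x_0+A_{\mathrm{alg}}$.

*Step 3. Conclusion.* Put $\Phi=X'\cap\mathrm{pr}_1^{-1}(x_0+A_{\mathrm{alg}})$, a closed subset of $X'$. By Step 2, $\pi(\Phi)$ contains every line through $\pi(\xi)$. Hence $\pi(\Phi)=\mathbb P^d$ and $\dim\Phi\ge d$. It follows that $\Phi=X'$, that is, $X\subset x_0+A_{\mathrm{alg}}$. ∎

Together with Lemma 1.2, the next statement proves Theorem C.

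**Theorem 3.3.** *Let $X\subset A$ be a subvariety, let $x_0\in X$, and let $q:\langle X\rangle\to B$ be a quotient by $G_X^\circ$. Then $B$ is algebraic, $Y=q(X-x_0)$ has finite stabilizer, and $X-x_0$ is an irreducible component of $q^{-1}(Y)$.*

*Proof.* We may assume $x_0=0$. The subvariety $X$ is stable under $(\ker q)^\circ$. So $q^{-1}(Y)=X+\ker q$ is a finite union of translates of $X$, and $X$ is one of its components.

Put $H=(q^{-1}(G_Y))^\circ$. The subvariety $H+X$ contains $X$ and lies in $q^{-1}(Y)$, so it equals $X$. Thus $H\subset G_X^\circ$, which shows that $G_Y$ is finite.

Finally, $\langle Y\rangle=B$ by Lemma 1.1. Proposition 3.2 gives $B=B_{\mathrm{alg}}$. ∎

**Corollary 3.4.** *Let $A$ be a non-algebraic abeloid variety with no abeloid subvarieties other than $0$ and $A$. Then every proper closed subset of $A$ is finite.*

*Proof.* A proper subvariety $X$ of positive dimension would have finite stabilizer and satisfy $\langle X\rangle=A$. This contradicts Proposition 3.2. ∎

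## 4. Main results on intersections with subgroups

### 4.1. Proof of Theorem D

After translating by a point of $X\cap\Gamma$, we may assume $0\in X$. Take $q:\langle X\rangle\to B$ and $Y=q(X)$ as in Theorem 3.3. Put $\Gamma'=q(\Gamma\cap\langle X\rangle)$. As a subquotient of $\Gamma$, this group satisfies the same finiteness condition as $\Gamma$.

The set $Y\cap\Gamma'$ is Zariski dense in $Y$. Indeed, if it lay in a proper closed subset $Y_1$, then $X\cap\Gamma$ would lie in the proper closed subset $X\cap q^{-1}(Y_1)$ of $X$.

Suppose $\operatorname{char}K=0$. By Theorem A (1), $Y$ is a translate of an abelian subvariety. Since $G_Y$ is finite, $Y=\{0\}$. Hence $X$ is the identity component of $\ker q$.

Suppose $\operatorname{char}K=p$. By Theorem A (2), $Y$ is a translate of $h_1^{-1}(Y_{0,K})$, where $h_1$ is a surjective homomorphism from an algebraic subgroup of $B$ to $B_{0,K}$. This subgroup is $B$ itself, because $\langle Y\rangle=B$. Set $h=h_1\circ q$. Then $q^{-1}(Y)$ is a translate of $h^{-1}(Y_{0,K})$, and $X$ is one of its irreducible components. ∎

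### 4.2. Proof of Theorem E

In this subsection $\operatorname{char}K=0$. A *special subvariety* of $A$ is a translate of an abeloid subvariety by a torsion point.

Multiplication by a non-zero integer on an abeloid variety is étale, and hence surjective. So the special subvarieties are exactly the irreducible components of closed subgroups. It follows that each subvariety $W$ lies in a smallest special subvariety $S(W)$. The *defect* of $W$ is
$$\delta(W)=\dim S(W)-\dim W.$$

We call a subvariety $W\subset X$ *atypical in $X$* if $\delta(W)<\delta(X)$. The maximal atypical subvarieties are the same as in the usual formulation, which uses components of $X\cap T$ of dimension greater than $\dim X+\dim T-\dim S(X)$, with $T\subset S(X)$ special. Indeed, such a component has smaller defect than $X$. Conversely, if $\delta(W)<\delta(X)$, then a component of $X\cap S(W)$ containing $W$ is of this kind.

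**Lemma 4.1.** *For a subvariety $W$ and an abeloid subvariety $G$, we have $\delta(W+G)\le\delta(W)$.*

*Proof.* Write $S(W)=\tau+H$, and put $c=\dim G-\dim(G\cap H)$. The special subvariety $S(W)+G$ contains $W+G$ and has dimension $\dim S(W)+c$. The fibers of the addition map $W\times G\to W+G$ have dimension at most $\dim(G\cap H)$. Hence $\dim(W+G)\ge\dim W+c$ by (F3). ∎

The next lemma shows that the subgroups relevant to $X$ come from $A^{\mathrm{alg}}$. Let $\rho:A\to A^{\mathrm{alg}}$ be as in Lemma 2.2.

**Lemma 4.2.** *Suppose $S(X)=A$. Let $\tau+H$ be a special subvariety which meets $X$, with $H\supset G_X^\circ$. Then $H\supset(\ker\rho)^\circ$.*

*Proof.* The special subvariety $\tau+H+\langle X\rangle$ contains $X$, so $H+\langle X\rangle=A$. Let $\pi:A\to Q$ be a quotient by $H$. Its restriction to $\langle X\rangle$ is surjective and vanishes on $G_X^\circ$.

Take $q:\langle X\rangle\to B$ as in Theorem 3.3, and let $Z$ be the image of $(q,\pi):\langle X\rangle\to B\times Q$. The projection $Z\to B$ is surjective with finite kernel, and $Z\to Q$ is surjective. Since $B$ is algebraic, Lemma 2.1 shows that $Z$ and then $Q$ are algebraic. By Lemma 2.2, $\pi$ vanishes on $(\ker\rho)^\circ$. ∎

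**Proposition 4.3.** *Under the hypothesis of Theorem E, the union of the atypical subvarieties of any subvariety $X\subset A$ is not dense in $X$.*

*Proof.* After translating by a torsion point and replacing $A$ by an abeloid subvariety, we may assume $S(X)=A$. Put $\overline X=\rho(X)$. Then $S(\overline X)=A^{\mathrm{alg}}$, since otherwise $X$ would lie in a proper closed subgroup of $A$. Set
$$e=\dim X-\dim\overline X,\qquad k=\dim\ker\rho.$$
We have
$$\delta(\overline X)=\delta(X)-k+e.\tag{4.1}$$
By (F3), there is a proper closed subset $X_1\subset X$ outside which the fibers of $\rho|_X$ have local dimension $e$. By hypothesis, the atypical subvarieties of $\overline X$ lie in a proper closed subset $\overline X_1\subset\overline X$.

Let $W\not\subset X_1$ be atypical in $X$. We claim that $\rho(W)\subset\overline X_1$. By Lemma 4.1, we may enlarge $W$ to $W+G_X^\circ$. Then $S(W)=\tau+H$ with $H\supset G_X^\circ$. By Lemma 4.2, the special subvariety $\rho(S(W))$ has dimension $\dim S(W)-k$. Since $W\not\subset X_1$, we also have $\dim\rho(W)\ge\dim W-e$. Together with (4.1), this gives
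$$\delta(\rho(W))\le\delta(W)-k+e<\delta(X)-k+e=\delta(\overline X).$$
So $\rho(W)$ is atypical in $\overline X$, which proves the claim.

Thus every atypical subvariety of $X$ lies in the proper closed subset $X_1\cup(X\cap\rho^{-1}(\overline X_1))$. ∎

We now finish the proof of Theorem E. Let $Z_1,\dots,Z_s$ be the irreducible components of the closure of the union of the atypical subvarieties of $X$. For each $i$, the subvarieties $W\subset Z_i$ with $\delta(W)<\delta(X)$ have dense union in $Z_i$. If $\delta(Z_i)\ge\delta(X)$, they would all be atypical in $Z_i$, contradicting Proposition 4.3. Hence each $Z_i$ is atypical in $X$, and $Z_1,\dots,Z_s$ are the maximal atypical subvarieties. ∎

## 5. Affinoid subvarieties

For tori there is a Manin–Mumford theorem for zero sets of power series converging on the closed unit polydisc (see [Ser, §4]). One might therefore hope that Theorem D (1), at least for torsion points, holds for closed subvarieties of affinoid domains in $A$. This is false, even when $A$ is algebraic.

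**Proposition 5.1.** *For every prime $p$, there exist a totally degenerate abelian fourfold $A$ over $\mathbb Q_p$, an affinoid domain $\Omega\subset A_{\mathbb C_p}^{\mathrm{an}}$, and a smooth connected closed threefold $X\subset\Omega$ with the following properties. The torsion points of $A$ are dense in $X$, and no non-empty open subset of $X$ is open in a coset of an analytic subgroup.*

*Proof.* Put $u=1+p^2$, and let $\Lambda\subset(\mathbb Q_p^\times)^4$ be generated by
$$\lambda_1=(p,1,u,1),\quad\lambda_2=(1,p,1,u),\quad\lambda_3=(u,1,p,1),\quad\lambda_4=(1,u,1,p).$$
The matrix with these rows is symmetric, and its matrix of valuations is the identity. Hence $A=(\mathbb G_m^4)^{\mathrm{an}}/\Lambda$ is an abelian variety ([FvdP, §6.6]).

Put
$$I=\{|p|^{1/2}\le|x|\le1\},\qquad D=\{|y-1|\le|p|^2\}.$$
The affinoid $\Omega=I^2\times D^2$ is disjoint from its non-trivial translates by $\Lambda$, so it embeds in $A^{\mathrm{an}}$. The map $t\mapsto u^t=\exp(t\log u)$ is an isomorphism from the closed unit disc onto $D$. Therefore
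$$X=\{(x_1,x_2,u^t,u^{t^2})\mid x_1,x_2\in I,\ |t|\le1\}$$
is a smooth connected closed threefold in $\Omega$.

Let $t=m/n\in[0,\tfrac12]$ be a rational number with $p\nmid n$. Choose $x_1,x_2$ such that $x_1^n/p^m$ and $x_2^{n^2}/p^{m^2}$ are roots of unity. Then $x_1,x_2\in I$. The $n^2$-th power of $(x_1,x_2,u^t,u^{t^2})$ differs from $\lambda_1^{mn}\lambda_2^{m^2}$ by roots of unity, so this point is torsion in $A$.

There are infinitely many such $t$. For each of them, $x_1$ and $x_2$ can be chosen independently from infinite sets. A non-zero analytic function on a closed disc or annulus has finitely many zeros. Applying this to $x_1$, $x_2$ and $t$ in turn shows that the torsion points are dense in $X$.

Write $y_1,y_2$ for the last two coordinates. The tangent space of $X$ at the point with parameter $t$ is defined by
$$\frac{dy_2}{y_2}=2t\,\frac{dy_1}{y_1}.$$
Translated to the origin, this subspace varies with $t$. Along a coset of an analytic subgroup it would be constant. ∎
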